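\documentclass[a4paper,10pt,openany]{book}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bW}{\mathbf W}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Short proofs of the asymptotic theorems\\ for the wave equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\frontmatter
Li, Luo and Shen proved three theorems on the wave equation with a repulsive Coulomb potential. Linear waves carry their energy at a distance of order $\ln t$ behind the light cone. Radial linear waves correspond isometrically to one-dimensional Klein-Gordon waves. Radial solutions of the defocusing equation scatter.

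We reprove all three at full strength. The only multiplier estimate needed is one truncated Morawetz inequality. The linear theorems follow from an explicit Fourier integral and a Wronskian argument, and the nonlinear one from a dyadic sum and the small data estimate. The proofs also give the limit law of the energy distribution and include the conformal exponent.

\tableofcontents
\mainmatter

\chapter{Introduction}

Let $d\geq3$ and $\bH=-\Delta+1/|x|$. We study
\begin{equation}\label{eq}
 \partial_t^2u+\bH u+\zeta|u|^{p-1}u=0,\qquad (x,t)\in\R^d\times\R,\quad \zeta\in\{0,1\}.
\end{equation}
Solutions with $\zeta=0$ are called free Coulomb waves. When $\zeta=1$ we always assume
\begin{equation}\label{range}
 3\leq d\leq5,\qquad 1+\frac4{d-1}\leq p\leq1+\frac4{d-2}.
\end{equation}
In particular $p\geq2$.

\section{Background}

\paragraph{The Coulomb wave equation} The theorems below are due to Li-Luo-Shen \cite{LLS}, apart from the additions noted in Remark \ref{extra}. Their linear argument develops an inward/outward energy theory, weighted Morawetz estimates of higher order and an energy retraction property, and then inverts a geometric transformation. Their nonlinear argument uses new global Strichartz estimates for $\bH$ and the large data theory of the energy critical wave equation.

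We borrow the following ideas from \cite{LLS}, proving what we need: the coordinates $t-|x|$ and $\ln(t+|x|)$ with the resulting approximate solution, the space-time bound on $u/|x|$, the improved decay of radial functions, and the reduction by spherical harmonics.

\paragraph{Long-range scattering} Logarithmic phase corrections go back to Dollard \cite{Dollard}, and the construction of exact solutions from approximate ones is Cook's method \cite{Cook}. Deducing completeness from the simplicity of the radial spectrum is also a classical idea; compare Kuroda \cite{Kuroda}. Modified wave operators on the half-line were studied by Christ-Kiselev \cite{CK} for the Schr\"odinger equation and by Denisov \cite{Denisov} for the wave equation. We also recall, but have not been able to consult, later work of B.~Fan and R.~Shen on modified wave operators for more general repulsive potentials. We claim no priority for the existence of such operators.

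\paragraph{Space-time estimates} Our multiplier is a standard truncation of that of Morawetz \cite{Morawetz}. In the critical case we obtain global existence by the radial argument of Ginibre-Soffer-Velo \cite{GSV}. Summing local energies over successive time intervals is a known way to pass from local to global estimates; see Smith-Sogge \cite{SS} and \cite[Chapter 7]{LLS}.

\section{Goal of this paper}

We want proofs that use none of the machinery listed in the first paragraph above. Three observations make this possible.
\begin{itemize}
 \item The Klein-Gordon modes in the new coordinates are $e^{-ik(t-r)-i\ln(t+r)/(2k)}$, with $r=|x|$. Plancherel's theorem then gives both the norm identity and the energy distribution.
 \item After a Fourier transform in time, the Morawetz estimate leaves only one admissible solution of the radial ODE at each frequency. This gives surjectivity without constructing an inverse.
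 \item Since $p\geq2$, the same Morawetz estimate puts the nonlinearity in $L^1L^2$ away from the origin. Near the origin, the solution is small on all but finitely many unit time intervals.
\end{itemize}
Besides textbook analysis, we quote only the Strichartz estimate \eqref{free} for the wave equation without potential.

\section{Notations}

We write $x=r\theta$ with $r=|x|$ and $\theta\in\Sp$, and set $\vec u=(u,u_t)$, $\langle\alpha\rangle=1+|\alpha|$. The space $\cH^s$ has norm $\|\bH^{s/2}u\|_{L^2}$, so $\|u\|_{\cH^1}^2=\int(|\nabla u|^2+|u|^2/|x|)\dd x$. Put
\[
 \cE=\cH^1\times L^2,\qquad \cE_0=L^2\times\cH^{-1}.
\]
The linear propagator $\bS(t)$ is unitary on both spaces. On the complexification of $\cE$ we have $\bS(t)=e^{-it\bA}$, where $\bA(u_0,u_1)=i(u_1,-\bH u_0)$ is self-adjoint. The operator $\bA^2$ acts as $\bH$ on each component, so $\|\cdot\|_{\cE_0}=\||\bA|^{-1}\cdot\|_\cE$. We identify a free Coulomb wave with its data at time $0$. Solutions are real-valued, except that we complexify the linear equation in Chapters \ref{ch:profile} and \ref{ch:energy}. Finally,
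\[
 Du=\big(u_t,\ u_r,\ r^{-1}\nabla_\theta u,\ r^{-1/2}u\big),\qquad e=\tfrac12|Du|^2,\qquad
 E=\int_{\R^d}\Big(e+\frac{\zeta|u|^{p+1}}{p+1}\Big)\dd x.
\]

\section{Main results}

\begin{theorem}[Energy distribution]\label{T1}
Let $d\geq3$ and let $u$ be a finite-energy free Coulomb wave. For every $\varepsilon>0$ there are $0<c_1<c_2<\infty$ such that
\[
 \limsup_{t\to+\infty}\int_{|x|<t-c_2\ln t}e\dd x<\varepsilon,\qquad
 \limsup_{t\to+\infty}\int_{|x|>t-c_1\ln t}e\dd x<\varepsilon.
\]
If $\ell(t)>0$ and $\ell(t)/\ln t\to0$, then
\[
 \lim_{t\to+\infty}\ \sup_{R\geq0}\int_{R<|x|<R+\ell(t)}e\dd x=0.
\]
More precisely, $\mu(B)=\frac12\|\mathbf 1_B((2\bH)^{-1})\vec u(0)\|_\cE^2$ is a finite measure on $(0,\infty)$ without atoms, and uniformly over intervals $I\subset\R$,
\begin{equation}\label{law}
 \int_{(t-|x|)/\ln t\,\in\, I}e(x,t)\dd x\longrightarrow\mu(I)\qquad(t\to+\infty).
\end{equation}
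\end{theorem}

Let $\mathcal K$ be the space of finite-energy solutions $v(y,\tau)$ of $v_{\tau\tau}-v_{yy}+2v=0$ on $\R\times\R$. Let $\mathcal C$ be the space of radial free Coulomb waves with data in $\cE\cap\cE_0$. Their norms are
\[
 \|v\|_{\mathcal K}^2=\int_\R(|v_\tau|^2+|v_y|^2+2|v|^2)\dd y,\qquad
 \|u\|_{\mathcal C}^2=\|\vec u\|_\cE^2+\tfrac12\|\vec u\|_{\cE_0}^2.
\]
Fix any smooth $\rho:\R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[2,\infty)$.

\begin{theorem}[Scattering profile]\label{T2}
Let $d\geq3$. There is a linear bijection $\mathbf T:\mathcal K\to\mathcal C$ with $\|\mathbf Tv\|_{\mathcal C}^2=|\Sp|\,\|v\|_{\mathcal K}^2$ and the following property. If $v$ has smooth compactly supported data and
\[
 U(x,t)=\rho\Big(\frac{t-r}{\sqrt t}\Big)r^{-\frac{d-1}2}\,v\Big(\frac{r-t+\ln(t+r)}2,\frac{t-r+\ln(t+r)}2\Big),
\]
then $(\mathbf Tv-U,\partial_t(\mathbf Tv-U))\to0$ in $\cE\cap\cE_0$ as $t\to+\infty$.
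\end{theorem}

\begin{theorem}[Nonlinear scattering]\label{T3}
Assume \eqref{range} and $\zeta=1$. For all radial data in $\cE$, equation \eqref{eq} has a unique global solution with $\vec u\in C(\R;\cE)$ and $u\in L^p_{\rm loc}(\R;L^{2p})$. There are finite-energy free Coulomb waves $u^\pm$ such that
\[
 \lim_{t\to\pm\infty}\|\vec u(t)-\vec u^{\,\pm}(t)\|_\cE=0.
\]
\end{theorem}

\begin{remark}\label{extra}
The limit law \eqref{law} is not in \cite{LLS}. The main scattering theorem there excludes $p=1+\frac4{d-1}$. That exponent is treated in \cite[Chapter 8]{LLS} for $d=4$, and for $d=3$ under an additional weighted assumption.
\end{remark}

\section{The structure of this work}

Chapter \ref{ch:mor} proves the Morawetz estimate and global existence. Chapter \ref{ch:profile} finds the profile of every free Coulomb wave and deduces Theorem \ref{T2}. Chapter \ref{ch:energy} proves Theorem \ref{T1}. Chapter \ref{ch:nl}, which depends only on Chapter \ref{ch:mor}, proves Theorem \ref{T3}.

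\chapter{Morawetz estimate and well-posedness}\label{ch:mor}

In this chapter we prove the estimate on which the rest of the paper depends, and apply it to the Cauchy problem.

\section{The Morawetz estimate}

Consider a solution $u=r^{-\frac{d-1}2}w(r,t)Y(\theta)$ of \eqref{eq}, where $Y$ is a real spherical harmonic of degree $\nu$, and $Y=1$ if $\zeta=1$. On $r>0$ the equation becomes
\begin{equation}\label{1d}
 w_{tt}-w_{rr}+V_w(r,w)=0,\qquad
 V(r,w)=\Big(\frac\lambda{r^2}+\frac1r\Big)\frac{w^2}2+\frac{\zeta|w|^{p+1}}{(p+1)r^\gamma}.
\end{equation}
Here $\lambda=\frac{(d-1)(d-3)}4+\nu(\nu+d-2)\geq0$, and $\gamma=\frac{(d-1)(p-1)}2\geq2$ when $\zeta=1$. Constants may depend on $d$, $p$ and $Y$. Hardy's inequality gives
\begin{equation}\label{1denergy}
 \int_0^\infty\Big(w_t^2+w_r^2+\frac{w^2}{r^2}+V\Big)\dd r\lesssim E.
\end{equation}

\begin{lemma}\label{mor}
Let $u$ be such a solution on an interval $I$, with $\vec u\in C(I;\cE)$ and constant energy $E$. Then, uniformly in $I$ and $R>0$,
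\begin{equation}\label{M}
 \frac1R\int_I\int_0^R(w_t^2+w_r^2)\dd r\dd t
 +\int_I\int_0^\infty\frac{w^2}{r^2}\dd r\dd t
 +\zeta\int_I\int_{\R^d}\frac{|u|^{p+1}}{|x|}\dd x\dd t\lesssim E.
\end{equation}
\end{lemma}

\begin{proof}
Let $V_r$ be the partial derivative of $V$ at fixed $w$. Each term of $V$ decays at least like $1/r$, so $V\leq-rV_r\lesssim V$. Multiplying \eqref{1d} by $w_r$ gives
\[
 \partial_t(w_tw_r)=\partial_r\Big(\frac{w_t^2+w_r^2}2-V\Big)+V_r.
\]
This holds in distributions on $r>0$, by mollification, because $w$ is locally bounded, $w\in H^1_{\rm loc}$ and $w_{tt}-w_{rr}\in L^2_{\rm loc}$.

Test the identity with $h(r)=\min(r/R,1)$ over $[t_1,t_2]\subset I$. To justify this, first multiply $h$ by a cut-off $\eta$ supported in $[\delta,2/\delta]$, equal to $1$ on $[2\delta,1/\delta]$, with $|\eta'|\lesssim1/r$. Since $|h\eta'|\lesssim1/R$ and $|hV_r|\lesssim V/R$, dominated convergence lets $\delta\to0$. We obtain
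\[
 \int_{t_1}^{t_2}\!\!\int_0^\infty\Big(h'\,\frac{w_t^2+w_r^2}2-h'V-hV_r\Big)\dd r\dd t
 =-\Big[\int_0^\infty hw_tw_r\dd r\Big]_{t_1}^{t_2}\lesssim E.
\]
The quantity $-h'V-hV_r$ is nonnegative for $r<R$ and at least $V/r$ for $r>R$. This bounds the first term of \eqref{M}. Letting $R\to0$ gives $\iint V/r\lesssim E$, which bounds the other two.
\end{proof}

\section{Well-posedness of the defocusing equation}

\paragraph{Radial functions} Let $u=r^{-\frac{d-1}2}w\in\cH^1$ be radial, and put
\[
 m=\int_0^\infty\frac{w^2}{r^2}\dd r,\qquad b_R=\int_R^{2R}\Big(w_r^2+\frac{w^2}r\Big)\dd r.
\]
Both are $\lesssim\|u\|_{\cH^1}^2$. On $J=[R,2R]$ we have the elementary inequality
\[
 \sup_Jw^2\leq R^{-1}\|w\|_{L^2(J)}^2+2\|w\|_{L^2(J)}\|w_r\|_{L^2(J)}.
\]
Inserting $\|w\|_{L^2(J)}^2\leq4R^2m$ or $\|w\|_{L^2(J)}^2\leq2Rb_R$ yields, respectively,
\begin{align}
 w(r)^2&\lesssim r\,m^{1/2}\|u\|_{\cH^1}, &&r>0;\label{P1}\\
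 \sup_{[R,2R]}w^2&\lesssim R^{1/2}b_R, &&R\geq1.\label{P2}
\end{align}
Thus $|u|\lesssim r^{-\frac{d-2}2}\|u\|_{\cH^1}$ everywhere, and $|u|\lesssim r^{-\frac{2d-3}4}\|u\|_{\cH^1}$ for $r\geq1$. By \eqref{range}, $|u|^{p-1}\lesssim(r^{-2}+r^{-1})\|u\|_{\cH^1}^{p-1}$. Hence radial data in $\cE$ have finite energy.

\paragraph{Local theory} We quote the Strichartz estimate of Ginibre-Velo \cite{GV}. If $d\geq3$, $2<q\leq\infty$, $\frac1q+\frac ds=\frac{d-2}2$ and $t_0\in J$, then
\begin{equation}\label{free}
 \|u\|_{L^qL^s(J\times\R^d)}\lesssim\|\vec u(t_0)\|_{\dot H^1\times L^2}+\|u_{tt}-\Delta u\|_{L^1L^2(J\times\R^d)}.
\end{equation}
Suppose that $u_{tt}+\bH u=f$ and $|J|\leq1$, and write $N=\|\vec u(t_0)\|_\cE+\|f\|_{L^1L^2(J)}$. Duhamel's formula gives $\sup_J\|\vec u\|_\cE\leq N$, so $\|u/|x|\|_{L^1L^2(J)}\lesssim N$ by Hardy's inequality. Therefore \eqref{free} implies
\begin{equation}\label{loc}
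 \|u\|_{L^qL^s(J)}\lesssim N.
\end{equation}
By \eqref{range} we may take $s=2p$, and then $q\geq p$. With $X(J)=L^pL^{2p}(J\times\R^d)$, H\"older's inequality in time gives
\begin{equation}\label{X}
 \|u\|_{X(J)}\lesssim|J|^\kappa N,\qquad\kappa=\frac{d+2}{2p}-\frac{d-2}2\geq0.
\end{equation}

Let $F(u)=|u|^{p-1}u$. Then $\|F(u)\|_{L^1L^2}=\|u\|_X^p$ and
\[
 \|F(u)-F(\tilde u)\|_{L^1L^2}\lesssim\big(\|u\|_X^{p-1}+\|\tilde u\|_X^{p-1}\big)\|u-\tilde u\|_X.
\]
So the Duhamel map is a contraction on a small ball of $X(J)$ whenever the linear evolution of the data is small in $X(J)$. This gives a unique maximal solution with $\vec u\in C(\cE)$ and $u\in X$ locally in time. It is radial if the data are. If $\kappa>0$, the local existence time depends only on the $\cE$ norm of the data. If the forward lifespan $T_+$ is finite, then $\|u\|_{X([0,T_+))}=\infty$; otherwise Duhamel's formula would give a limit at $T_+$ from which to continue.

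The energy is conserved. Indeed $F(u)u_t$ is integrable over compact time intervals, and the increments of $\frac12\|\vec u\|_\cE^2$ and $\frac1{p+1}\int|u|^{p+1}$ are $-\iint F(u)u_t$ and $\iint F(u)u_t$.

\begin{proposition}\label{global}
Under \eqref{range}, solutions with radial data in $\cE$ are global.
\end{proposition}

\begin{proof}
If $\kappa>0$, use energy conservation. Otherwise $p=\frac{d+2}{d-2}>2$. Suppose $T_+<\infty$. Since $|u|^{\frac2{d-2}}\lesssim_E1/|x|$, the last term of \eqref{M} shows that
\[
 u\in L^{q_1}([0,T_+)\times\R^d),\qquad q_1=p+1+\frac2{d-2}=\frac{2(d+1)}{d-2}.
\]
Choose $(q,s)$ as in \eqref{free} with $2<q<p$. The pairs $(q_1,q_1)$ and $(p,2p)$ satisfy the same scaling relation as $(q,s)$, and $q<p<q_1$. H\"older's inequality and \eqref{loc} therefore give, for some $\vartheta\in(0,1)$ and $T_+-1<t_0<t<T_+$,
\[
 \|u\|_{X([t_0,t])}\lesssim\|u\|_{L^{q_1}([t_0,T_+)\times\R^d)}^\vartheta\big(E^{1/2}+\|u\|_{X([t_0,t])}^p\big)^{1-\vartheta}.
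\]
If $t_0$ is close to $T_+$, this excludes the value $1$ for the left side. By continuity $\|u\|_{X([t_0,T_+))}\leq1$, a contradiction. Negative times are symmetric.
\end{proof}

\chapter{Scattering profiles}\label{ch:profile}

In this chapter we describe all finite-energy free Coulomb waves, radial or not. Let $\cP$ be the Hilbert space of functions $a(k,\theta)$ on $\R\times\Sp$ with norm $\|a\|_\cP^2=2\iint k^2|a|^2\dd k\dd\theta$. For $a\in\cP$ define the $L^2$ Fourier transform
\begin{equation}\label{g}
 g_a(\alpha,\theta,t)=\frac1{\sqrt{2\pi}}\int_\R e^{-ik\alpha}e^{-\frac{i\ln(2t)}{2k}}(-ik)\,a(k,\theta)\dd k.
\end{equation}
Then $2\iint|g_a|^2\dd\alpha\dd\theta=\|a\|_\cP^2$ for every $t>0$. For a real spherical harmonic $Y$, let $\cP_Y\subset\cP$ and $\cE_Y\subset\cE$ be the closed subspaces of functions with angular dependence $Y$. The spaces $\cE_Y$ are invariant under $\bS(t)$ and span a dense subspace of $\cE$.

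\begin{proposition}\label{main}
There is a unitary map $\bW:\cP\to\cE$ such that $\bW^{-1}\bA\bW$ is multiplication by $k$ and $\bW\cP_Y=\cE_Y$ for each $Y$. As $t\to+\infty$, the wave $u$ with data $\bW a$ satisfies
\begin{equation}\label{asym}
 \big\|r^{\frac{d-1}2}Du(r\theta,t)-g_a(t-r,\theta,t)\,(1,-1,0,0)\big\|_{L^2(\R^+\times\Sp;\dd r\dd\theta)}\to0.
\end{equation}
\end{proposition}

The proof occupies the next three sections.

\section{Construction of the operator}

Let $\mathcal D$ consist of the finite sums of products $a(k)Y(\theta)$, where $a$ is a Schwartz function vanishing to infinite order at $0$. It is dense in $\cP$ and stable under multiplication by $k^{\pm1}$. For $a\in\mathcal D$ put
\begin{equation}\label{va}
 v_a(\alpha,\beta,\theta)=\frac1{\sqrt{2\pi}}\int_\R e^{-ik\alpha-\frac{i\beta}{2k}}a(k,\theta)\dd k.
\end{equation}
Then $\partial_\alpha\partial_\beta v_a=-v_a/2$ and $g_a=\partial_\alpha v_a(\alpha,\ln2t,\theta)$. Integrating by parts $N$ times in $k$, we see that $v_a$ and each of its derivatives satisfy
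\begin{equation}\label{decay}
 |\partial v_a|\lesssim_N\langle\beta\rangle^N\langle\alpha\rangle^{-N},\qquad N\geq0.
\end{equation}

Let $t\geq16$ and $r>0$. We call a function $O_*(t^{-j})$ if for every $N$ it is $O\big(t^{-j}(\ln t)^M\langle t-r\rangle^{-N}\big)$ for some $M=M(N)$. The $L^2(\dd r\dd\theta)$ norm of such a function is $O(t^{-j}(\ln t)^M)$ for some $M$. If $\beta$ lies between $\ln(t+r)$ and $\ln2t$, then $\langle\beta\rangle\lesssim\langle t-r\rangle^{1/2}\ln t$. So by \eqref{decay}, $v_a$ and its derivatives at $(t-r,\beta,\theta)$ are $O_*(1)$, uniformly in such $\beta$.

Define
\[
 v=v_a(t-r,\ln(t+r),\theta),\qquad w=\rho\Big(\frac{t-r}{\sqrt t}\Big)v,\qquad U_a=r^{-\frac{d-1}2}w.
\]
On the support of $w$ we have $r\geq t/2$. The factor $1-\rho$ and the derivatives of $\rho$ vanish unless $t-r\geq\sqrt t/2$, so the terms containing them are $O_*(t^{-j})$ for every $j$. The chain rule gives
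\[
 (\partial_t^2-\partial_r^2)v=\frac{4\,\partial_\alpha\partial_\beta v_a}{t+r}=-\frac{2v}{t+r}.
\]
Hence $f=(\partial_t^2+\bH)U_a$ satisfies
\[
 r^{\frac{d-1}2}f=\frac{t-r}{r(t+r)}\,w+\frac1{r^2}\Big(\frac{(d-1)(d-3)}4-\Delta_\theta\Big)w+O_*(t^{-2})=O_*(t^{-2}).
\]
By duality $\|f\|_{\cH^{-1}}\leq\|r^{1/2}f\|_{L^2}$. Since $r^{1/2}\lesssim t^{1/2}\langle t-r\rangle^{1/2}$, we get
\[
 \|f(t)\|_{L^2}+\|f(t)\|_{\cH^{-1}}\lesssim t^{-3/2}(\ln t)^M.
\]
This is integrable, and $\partial_t[\bS(-t)\vec U_a(t)]=\bS(-t)(0,f(t))$. Therefore the limit
\begin{equation}\label{cook}
 \bW a=\lim_{t\to+\infty}\bS(-t)\vec U_a(t)
\end{equation}
exists in $\cE\cap\cE_0$.

\section{Preservation of norm}

Differentiating $w$, and using $|\ln(t+r)-\ln2t|\leq|t-r|/t$, we find
\[
 w_t=g_a(t-r,\theta,t)+O_*(t^{-1}),\qquad w_r=-g_a(t-r,\theta,t)+O_*(t^{-1}).
\]
The remaining terms of $r^{\frac{d-1}2}DU_a$ involve $w/r$, $\nabla_\theta w/r$ or $w/\sqrt r$, and are $O_*(t^{-1/2})$. Together with \eqref{cook}, this proves \eqref{asym} for $a\in\mathcal D$.

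By \eqref{decay}, the $L^2$ norm of $g_a$ on $\{\alpha>t\}$ tends to $0$. So \eqref{asym} and energy conservation give $\|\bW a\|_\cE=\|a\|_\cP$. Thus $\bW$ extends to an isometry on $\cP$, and $\bW\cP_Y\subset\cE_Y$. Both terms in \eqref{asym} are bounded linear functions of $a$, uniformly in $t$, so \eqref{asym} extends to all $a\in\cP$. Two free Coulomb waves with the same asymptotics \eqref{asym} coincide, since their difference has zero energy. In particular $\bW$ does not depend on $\rho$.

Fix $s\in\R$ and let $a_s=e^{-iks}a$. By Plancherel's theorem and dominated convergence,
\[
 \|g_a(\cdot+s,\cdot,t+s)-g_{a_s}(\cdot,\cdot,t)\|_{L^2}
 =\big\|\big(e^{-\frac{i\ln(1+s/t)}{2k}}-1\big)ka\big\|_{L^2}\to0.
\]
Hence $\bS(s)\bW a=\bW(e^{-iks}a)$. It follows that
\begin{equation}\label{inter}
 \varphi(\bA)\bW a=\bW(\varphi a)\qquad\text{for all bounded Borel functions }\varphi.
\end{equation}
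Here we used the standard fact that a bounded operator intertwining two unitary groups also intertwines the Borel functions of their generators. It holds because a finite measure is determined by its Fourier transform.

\section{Surjectivity}

Fix $Y$. Write a wave $u\in\cE_Y$ as $r^{-\frac{d-1}2}w(r,t)Y(\theta)$. Applying Lemma \ref{mor} to its real and imaginary parts, we see that
\[
 \Lambda u(r,k)=\frac1{\sqrt{2\pi}}\int_\R e^{ikt}w(r,t)\dd t
\]
defines a bounded injective map $\Lambda:\cE_Y\to L^2(r^{-2}\dd r\dd k)$, and that $\partial_r\Lambda u\in L^2((0,1)\times\R)$. Since $\Lambda\bS(s)=e^{-iks}\Lambda$, we also have $\Lambda\varphi(\bA)=\varphi(k)\Lambda$ for bounded Borel $\varphi$.

Take the Fourier transform of \eqref{1d} and test against a countable dense family of functions of $r$. This shows that for almost every $k$, the function $y=\Lambda u(\cdot,k)$ satisfies
\[
 y''=\Big(\frac\lambda{r^2}+\frac1r-k^2\Big)y\quad\text{on }(0,\infty),\qquad \frac yr,\ y'\in L^2(0,1).
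\]
\emph{Any two such functions are linearly dependent.} Indeed, their Wronskian is a constant $c$, and $c/r=(y_1/r)y_2'-(y_2/r)y_1'$ is integrable on $(0,1)$, so $c=0$.

Let $a_0=e^{-k^2}Y$, $u^0=\bW a_0$ and $Z=\{k:\Lambda u^0(\cdot,k)=0\}$. Then $\Lambda\bW(\mathbf 1_Za_0)=\mathbf 1_Z\Lambda u^0=0$. Since $\Lambda$ and $\bW$ are injective, $Z$ has measure zero.

Consequently, every $u\in\cE_Y$ satisfies $\Lambda u=\psi(k)\Lambda u^0$ for some finite Borel function $\psi$. Let $\varphi_n$ be the indicator function of $\{|\psi|\leq n\}$. Then
\[
 \Lambda\varphi_n(\bA)u=\varphi_n\psi\,\Lambda u^0=\Lambda\bW(\varphi_n\psi a_0).
\]
So $\varphi_n(\bA)u=\bW(\varphi_n\psi a_0)$ lies in the closed space $\bW\cP_Y$. As $\varphi_n\to1$ pointwise, the spectral theorem gives $\varphi_n(\bA)u\to u$. Thus $\bW\cP_Y=\cE_Y$ for all $Y$, and $\bW$ is onto. With \eqref{inter}, this proves Proposition \ref{main}. \qed

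\section{The isometry between $\mathcal K$ and $\mathcal C$}

\begin{proof}[Proof of Theorem \ref{T2}]
With $\omega=\sqrt{\xi^2+2}$, the complex finite-energy Klein-Gordon waves are exactly
\[
 v=\frac1{\sqrt{2\pi}}\sum_\pm\int_\R e^{i(\xi y\mp\omega\tau)}c_\pm(\xi)\dd\xi,\qquad
 \|v\|_{\mathcal K}^2=2\sum_\pm\int_\R\omega^2|c_\pm|^2\dd\xi<\infty.
\]
The substitution $\xi=k-\frac1{2k}$ maps each half-line $\pm k>0$ diffeomorphically onto $\R$. On that half-line $k+\frac1{2k}=\pm\omega$ and $\xi'(k)=\omega/|k|$. Set
\[
 a(k)=c_{\operatorname{sgn}k}(\xi(k))\,\xi'(k),\qquad\alpha=\tau-y,\qquad\beta=\tau+y.
\]
Then $v$ takes the form \eqref{va}, and
\[
 \|v\|_{\mathcal K}^2=2\int_\R\omega|k||a|^2\dd k=\int_\R(2k^2+1)|a|^2\dd k.
\]
So $v\mapsto a$ is a bijection onto $L^2((2k^2+1)\dd k)$.

By Proposition \ref{main} with $Y=1$, the radial finite-energy free Coulomb waves are exactly the waves $\bW a$ with $a\in\cP$ independent of $\theta$. For these,
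\[
 \|\bW a\|_{\mathcal C}^2=\|a\|_\cP^2+\tfrac12\|a/k\|_\cP^2=|\Sp|\int_\R(2k^2+1)|a|^2\dd k,
\]
both sides being finite or infinite together. Hence $\mathbf Tv=\bW a$ is a bijection with the stated norm identity. Replacing $a(k)$ by $\overline{a(-k)}$ conjugates both $v$ and $\bW a$, so $\mathbf T$ restricts to a bijection between the real spaces.

Finally, let $v$ have smooth compactly supported data, so that $c_\pm$ are Schwartz functions. We have $|\xi(k)|\to\infty$ like $|k|+1/|k|$ as $k\to0$ or $|k|\to\infty$, and each derivative of $\xi(k)$ is bounded by a power of this quantity. Therefore $a\in\mathcal D$. The function $U$ in the theorem is $U_a$, and the required convergence is \eqref{cook}.
\end{proof}

\chapter{Energy distribution}\label{ch:energy}

In this chapter we read off the location of the energy from the phase in \eqref{g}.

\begin{proof}[Proof of Theorem \ref{T1}]
Write $\vec u(0)=\bW a$ and $b=ka\in L^2(\R\times\Sp)$. Since $\bH$ corresponds to $k^2$, the measure $\mu$ is the image of $|b|^2\dd k\dd\theta$ under $k\mapsto1/(2k^2)$. It is therefore finite, carried by $(0,\infty)$, and without atoms.

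Let $\mu_t$ be the image of $|g_a(\alpha,\theta,t)|^2\dd\alpha\dd\theta$ under $\alpha\mapsto\alpha/\ln t$. By \eqref{asym},
\[
 \big\|r^{d-1}e(r\theta,t)-|g_a(t-r,\theta,t)|^2\big\|_{L^1(\R^+\times\Sp)}\to0.
\]
Both $\int e\dd x$ and the total mass of $\mu_t$ equal $E$, so the mass of $|g_a|^2$ on $\{\alpha>t\}$ tends to $0$. Thus, to prove \eqref{law}, it suffices to show that $\mu_t(I)\to\mu(I)$ uniformly in $I$.

Fix $s\in\R$ and let $\eta=s/\ln t$. Plancherel's theorem gives
\[
 \int_\R e^{isz}\dd\mu_t(z)=\iint b(k+\eta,\theta)\,\overline{b(k,\theta)}\,\exp\Big(\frac{i\eta\ln2t}{2k(k+\eta)}\Big)\dd k\dd\theta.
\]
As $t\to+\infty$ we have $\eta\to0$ and $\eta\ln2t\to s$. By continuity of translations in $L^2$ and dominated convergence, the right side tends to
\[
 \iint|b|^2e^{is/(2k^2)}\dd k\dd\theta=\int_\R e^{isz}\dd\mu(z).
\]
By L\'evy's continuity theorem, $\mu_t\to\mu$ weakly. Since $\mu$ has no atoms, the distribution functions converge uniformly. This proves \eqref{law}.

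For the first assertion, choose $c_1<c_2$ with $\mu((0,c_1))<\varepsilon$ and $\mu((c_2,\infty))<\varepsilon$. For the second, a shell of thickness $\ell(t)$ corresponds to an interval of length $\ell(t)/\ln t\to0$, and the distribution function of $\mu$ is uniformly continuous.
\end{proof}

\chapter{Scattering of radial solutions}\label{ch:nl}

Let $u=r^{-\frac{d-1}2}w$ be the global solution given by Proposition \ref{global}. Constants may now depend on $E$. In this chapter we show that
\begin{equation}\label{goal}
 F(u)\in L^1L^2(\R\times\R^d).
\end{equation}
This proves Theorem \ref{T3}, since by Duhamel's formula we may then take
\[
 \vec u^{\,\pm}(0)=\vec u(0)-\int_0^{\pm\infty}\bS(-t)\big(0,F(u(t))\big)\dd t.
\]

\section{The exterior region}

Let $R\geq1$. We have $b_R(t)\lesssim1$ by energy conservation. We also have $\int_\R b_R(t)\dd t\lesssim R$ by \eqref{M}, because $w^2/r\leq2Rw^2/r^2$ on $[R,2R]$. Using \eqref{P2} and $p\geq2$,
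\begin{align*}
 \|F(u(t))\|_{L^2(R<|x|<2R)}
 &\lesssim R^{-\gamma}\Big(\sup_{[R,2R]}|w|\Big)^{p-1}\|w\|_{L^2(R,2R)}\\
 &\lesssim R^{-\gamma+\frac{p-1}4+\frac12}\,b_R^{p/2}
 \lesssim R^{\frac12-\frac{(p-1)(2d-3)}4}\,b_R.
\end{align*}
Integration in time gives
\[
 \|F(u)\|_{L^1L^2(\R\times\{R<|x|<2R\})}\lesssim R^{\frac32-\frac{(p-1)(2d-3)}4}.
\]
By \eqref{range}, $\frac{(p-1)(2d-3)}4\geq2-\frac1{d-1}\geq\frac32$, and the two ends are equal only when $d=p=3$. In all other cases we sum over $R=1,2,4,\dots$ and obtain $F(u)\in L^1L^2(\R\times\{|x|>1\})$.

If $d=p=3$, then \eqref{P1} gives $w^4/r^2\lesssim m(t)$, so
\[
 \|u(t)^3\|_{L^2(\R^3)}^2=4\pi\int_0^\infty\frac{w^4}{r^2}\cdot\frac{w^2}{r^2}\dd r\lesssim m(t)^2.
\]
Since $m\in L^1(\R)$ by \eqref{M}, this proves \eqref{goal} outright in that case.

\section{The interior region}

Choose a smooth radial $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $|x|\leq1$ and to $0$ on $|x|\geq2$. Then $z=\chi u$ solves
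\[
 z_{tt}+\bH z=-F(z)+G,\qquad G=(\chi^p-\chi)F(u)-2\nabla\chi\cdot\nabla u-u\Delta\chi.
\]
The function $G$ is supported in $1\leq|x|\leq2$, where $u$ is bounded by \eqref{P1}. Therefore
\[
 \|\vec z(t)\|_\cE+\|G(t)\|_{L^2}\lesssim B(t),\qquad
 B(t)^2=\int_0^2\Big(w_t^2+w_r^2+\frac{w^2}{r^2}\Big)\dd r.
\]
For $n\in\mathbb Z$ let $\varepsilon_n=\|B\|_{L^2(n,n+1)}$. By \eqref{M}, $\sum_n\varepsilon_n^2<\infty$. Pick $t_n\in[n,n+1]$ with $B(t_n)\leq\varepsilon_n$. For every interval $J$ with $t_n\in J\subset[n,n+1]$, estimate \eqref{X} gives
\[
 \|z\|_{X(J)}\leq C\big(\varepsilon_n+\|z\|_{X(J)}^p\big),
\]
with $C$ independent of $n$. Enlarging $J$ continuously from $\{t_n\}$, we get $\|z\|_{X([n,n+1])}\leq2C\varepsilon_n$ whenever $\varepsilon_n$ is small enough. This covers all but finitely many $n$, and the remaining norms are finite by the local theory. Since $p\geq2$, we have $\sum_n\varepsilon_n^p<\infty$, and so
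\[
 \|F(u)\|_{L^1L^2(\R\times\{|x|<1\})}\leq\sum_n\|z\|_{X([n,n+1])}^p<\infty.
\]
Together with the exterior bound, this proves \eqref{goal} and Theorem \ref{T3}. \qed

\begin{thebibliography}{99}
\bibitem{CK} M. Christ and A. Kiselev, Scattering and wave operators for one-dimensional Schr\"odinger operators with slowly decaying nonsmooth potentials, arXiv:math/0110140.
\bibitem{Cook} J. M. Cook, Convergence to the M{\o}ller wave-matrix, \emph{J. Math. and Phys.} 36 (1957), 82--87.
\bibitem{Denisov} S. A. Denisov, Wave equation with slowly decaying potential: asymptotics and wave operators, arXiv:0908.3210.
\bibitem{Dollard} J. D. Dollard, Asymptotic convergence and the Coulomb interaction, \emph{J. Math. Phys.} 5 (1964), 729--738.
\bibitem{GSV} J. Ginibre, A. Soffer and G. Velo, The global Cauchy problem for the critical non-linear wave equation, \emph{J. Funct. Anal.} 110 (1992), 96--130.
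\bibitem{GV} J. Ginibre and G. Velo, Generalized Strichartz inequalities for the wave equation, \emph{J. Funct. Anal.} 133 (1995), 50--68.
\bibitem{Kuroda} S. T. Kuroda, On a paper of Green and Lanford, \emph{J. Math. Phys.} 3 (1962), 933--935.
\bibitem{LLS} L. Li, S. Luo and R. Shen, On the wave equation with Coulomb potential, arXiv:2412.02070.
\bibitem{Morawetz} C. S. Morawetz, Time decay for the nonlinear Klein-Gordon equation, \emph{Proc. Roy. Soc. London Ser. A} 306 (1968), 291--296.
\bibitem{SS} H. F. Smith and C. D. Sogge, Global Strichartz estimates for nontrapping perturbations of the Laplacian, \emph{Comm. Partial Differential Equations} 25 (2000), 2171--2183.
\end{thebibliography}

\end{document}
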